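\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\PSPACE}{\textup{\textsf{PSPACE}}}
\newcommand{\Pow}{\mathbf{Pow}}
\newcommand{\Dig}{\mathbf{Dig}}
\newcommand{\Step}{\mathbf{Step}}
\newcommand{\Run}{\mathbf{Run}}
\newcommand{\Near}{\mathbf{Near}}
\newcommand{\Val}{\mathbf{Val}}
\newcommand{\Move}{\mathbf{Move}}

\title[Short proofs for $\alpha$-Presburger arithmetic]
{Short proofs for Presburger arithmetic\\ with an algebraic scalar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hieronymi, Nguyen and Pak proved four theorems on Presburger arithmetic with
coefficients in $\Z[\al]$. For quadratic $\al$, they obtained upper and lower
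bounds of tower type, and \PSPACE-hardness for three quantifier blocks. For
non-quadratic $\al$, they obtained undecidability for four blocks. We give
short proofs of all four theorems, using neither continued fractions nor
Ostrowski representations. Our undecidability proof needs only the prefix
$\exists^3\forall^7\exists^3$, which confirms their conjecture that three
blocks are enough.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Fix a real algebraic irrational $\al$. We study \emph{$\al$-PA sentences}
\[
Q_1\mathbf x_1\in\Z^{n_1}\ \dots\ Q_r\mathbf x_r\in\Z^{n_r}\quad
\Phi(\mathbf x_1,\dots,\mathbf x_r).
\]
Here the quantifiers of the $r$ \emph{blocks} alternate, and $\Phi$ is built
by Boolean connectives from linear inequalities over $\Z[\al]$. Coefficients
are written as integer polynomials in $\al$ of degree less than $\deg\al$.
The length $\ell(S)$ of a sentence $S$ is measured with all integers in binary.

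The four theorems below contain the main results of Hieronymi, Nguyen and Pak
\cite[Theorems 1.2--1.5]{HNP}, in the same order. Our purpose is to prove them
more simply. Put $\exp_0(n)=n$ and $\exp_{h+1}(n)=2^{\exp_h(n)}$.

\begin{thm}\label{t:upper}
For quadratic $\al$ there are $K,C>0$ such that, for all $r\ge1$, the truth of
an $\al$-PA sentence $S$ with $r$ blocks is decidable in time
$K\exp_r(C\ell(S))$.
\end{thm}

\begin{thm}\label{t:lower}
For quadratic $\al$ there are $c,C>0$ such that, for all $r\ge4$, the truth of
$\al$-PA sentences $S$ with $r$ blocks and at most $cr$ variables and
inequalities is not decidable in space $O(\exp_{r-3}(C\ell(S)))$.
\end{thm}

\begin{thm}\label{t:pspace}
For quadratic $\al$, the truth problem for $\exists^4\forall^4\exists^8$
$\al$-PA sentences with at most $10^6$ inequalities is \PSPACE-hard.
\end{thm}

\begin{thm}\label{t:undec}
For non-quadratic $\al$, the truth problem for $\exists^3\forall^7\exists^3$
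$\al$-PA sentences is undecidable.
\end{thm}

\noindent
The last two statements are stronger than the originals. In \cite{HNP},
Theorem~\ref{t:pspace} has the prefix $\exists^6\forall^4\exists^{11}$ and a
number of inequalities depending on $\al$, at most $10^6$ for $\al=\sqrt2$.
Theorem~\ref{t:undec} is proved there for four blocks of $20000$ variables
each, and the case of three blocks is \cite[Conjecture~8.1]{HNP}.

\subsection{Previous results}
Decidability for quadratic $\al$ is due to Hieronymi \cite{Hie}. The upper
bound in \cite{HNP} relies on the automaton of Hieronymi and Terry \cite{HTe}
for adding Ostrowski representations. The later decidability proof for Beatty
sequences by Schaeffer, Shallit and Zorcic \cite{SSZ} also takes such an adder
as given. We instead build one automaton for each inequality, as Wolper and
Boigelot \cite{WB} do for rational coefficients. It is finite by the
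bounded-conjugate argument familiar from Pisot numeration, see \cite{Fro}.

For the lower bounds we keep the plan of \cite{HNP}: check the table of a
computation by a local rule, and gain one exponential per block with counters,
following Meyer \cite{Mey} and Stockmeyer \cite{Sto}. The use of a small
universal machine \cite{NW} also comes from \cite{HNP}. Our
Lemma~\ref{l:pow} is an easy case of the classical description of
indecomposable totally positive numbers, cf.\ \cite{DS}.

The undecidability proof in \cite{HNP} adapts the work of Hieronymi and
Tychonievich \cite{HTy}. We too borrow from \cite{HTy} the use of one-sided
best approximations, with one parameter storing data and another marking the
scales at which to read it. Lemma~\ref{l:rho} is an integer version of their
extension step. For Presburger arithmetic with two sets of powers, Hieronymi
and Schulz \cite{HS} proved undecidability by coding finite sequences, and
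Karimov et al.\ \cite{K+} brought this down to three blocks with counter
machines. See \cite{KNO} for a general form of that method. We are not aware
of an earlier proof of Theorem~\ref{t:undec}, or of proofs of the quantitative
results in \cite{HNP} other than the original ones.

\subsection{Proofs outline}
For quadratic $\al$ we view a pair of integers as an element of a ring
$\Z[\la]$, where $\la$ is a large unit. Words are written in base $\la$, and
four inequalities read a digit. One formula, $\Run$, turns a definition of the
shift by $k$ digits into a definition of the shift by the length of a
computation of width $k$. Used once, it proves Theorem~\ref{t:pspace}.
Iterated, it proves Theorem~\ref{t:lower}. This replaces the formulas for
convergents and the passage through monadic second order logic in \cite{HNP}.

For non-quadratic $\al$, a composition of three best approximation maps lists
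any prescribed finite sequence, provided that terms may be repeated.
Repetitions do no harm to a computation, so it is enough to compare the values
at $t$ and $t+1$. We never have to locate the next entry of the code, or to
code subsets of $\N^2$. This argument occupies Section~\ref{s:undec}, which
can be read on its own.

\subsection*{Notation}
We write $\N=\{0,1,\dots\}$, and $\{z\}$ for the fractional part of $z$.
Exponents in a quantifier prefix count integer variables. In prenex forms,
conjuncts share their universal variables and disjuncts share their
existential variables.

\section{Quadratic units and digits}\label{s:digits}

Until Section~\ref{s:undec}, the number $\al$ is quadratic, with discriminant
$D$. Note that $\sqrt D\in\Z+\Z\al$. Write $x'$ for the conjugate of
$x\in\Q(\al)$, and $x\prec y$ if both $x<y$ and $x'<y'$.

Fix an alphabet $A=\{0,\dots,m-1\}$ with $m\ge2$. Pell's equation gives
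$\la\in\Z[\sqrt D]$ with
\[
\la\la'=1\qquad\text{and}\qquad \la>m^2 .
\]
As $T=\la+\la^{-1}$ is an integer, $\Lambda=\Z+\Z\la$ is a ring, closed under
conjugation. The map $x\mapsto(x,x')$ identifies $\Lambda$ with a lattice in
the plane, and $xx'$ is a nonzero integer for every nonzero $x\in\Lambda$.
By a \emph{power} we mean $\la^i$ with $i\in\Z$.

\begin{lem}\label{l:pow}
An element $u\succ0$ of $\Lambda$ is a power if and only if no $y\in\Lambda$
satisfies $0\prec y\prec u$.
\end{lem}

\begin{proof}
If $0\prec y\prec\la^i$, then $0<yy'<1$, which is impossible. For the
converse, multiply $u$ by a power so that $1\le u/u'<\la^2$, and write
$u=a+b\la$. From $u-u'=b(\la-\la^{-1})$ and $\la^2u'-u=a(\la^2-1)$ we get
$b\ge0$ and $a\ge1$. Hence $u=1$ or $0\prec1\prec u$.
\end{proof}

From now on, a variable ranging over $\Lambda$ stands for its two integer
coordinates. A linear inequality over $\Lambda$ in such variables and their
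conjugates is then a single $\al$-PA inequality. By Lemma~\ref{l:pow}, the
powers are defined by a $\forall^2$ formula with six inequalities:
\[
\Pow(u)\;:=\;0\prec u\ \land\ \forall y\ \lnot(0\prec y\prec u).
\]
We say that $X\in\Lambda$ \emph{has digit $a\in A$ at the power $u$} if some
$y\in\Lambda$ satisfies the four inequalities
\[
\Dig_a(X,u,y)\;:=\;0\le my<u\ \land\ 0\le m(X-y-au)'<u'.
\]
Here $y$ plays the role of the lower digits, whose sum is small. The sum of
the higher digits has a small conjugate.

\begin{lem}\label{l:digit}
\textup{(a)} Each $X\in\Lambda$ has at most one digit at each power.

\textup{(b)} Let $(w_j)_{j\in\Z}$ be a sequence in $A$ that vanishes for
$j<0$, and put $X_n=\sum_{j<n}w_j\la^j$ for $n\in\Z$. Suppose that
$X\in\Lambda$ satisfies
\begin{equation}\tag{$*_n$}
0\le(X-X_n)'\le m\la^{-n}.
\end{equation}
Then for every $i<n$, it satisfies $(*_i)$ and has digit $w_i$ at $\la^i$.
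\end{lem}

\begin{proof}
(a) Suppose $\Dig_a(X,u,y)$ and $\Dig_b(X,u,z)$. Then $t=(y-z)/u\in\Lambda$
satisfies $|t|<1/m$ and $|t'+a-b|<1/m$. So $|t'|<m$ and $|tt'|<1$. This forces
$t=0$, and then $a=b$.

(b) By downward induction it suffices to treat $i=n-1$. The number
$(X-X_i)'=w_i\la^{-i}+(X-X_n)'$ lies between $0$ and $(m-1+m/\la)\la^{-i}$,
which gives $(*_i)$. The digit is witnessed by $y=X_i$, because
\[
0\le mX_i\le\frac{m(m-1)}{\la-1}\,\la^i<\la^i,\qquad
0\le m(X-X_n)'\le m^2\la^{-i-1}<\la^{-i}.\qedhere
\]
\end{proof}

\section{Quadratic irrationals: Upper bound}

Take $m=2$, so that $\la>4$. The numbers
$G_i=(\la^i-\la^{-i})/(\la-\la^{-1})$ satisfy $G_0=0$, $G_1=1$ and
$G_{i+1}=TG_i-G_{i-1}$. They are thus integers, with $G_i<G_{i+1}\le TG_i$ for
$i\ge1$. Let $\Delta=\{d\in\Z:|d|<T\}$. A word
$\mathbf d_N\dots\mathbf d_0$ over $\Delta^n$ \emph{represents} the vector
$\sum_iG_i\mathbf d_i\in\Z^n$. By the greedy algorithm, every vector has a
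representation. An automaton \emph{recognizes} a subset of $\Z^n$ if, reading
from left to right, it accepts all representations of its elements and nothing
else.

\begin{lem}\label{l:atom}
Let $c_0,\dots,c_n\in\Lambda$. Put $c=(\la-\la^{-1})c_0$, and
$e(\mathbf d)=c_1d_1+\dots+c_nd_n$ for $\mathbf d\in\Delta^n$. Let the integer
$E\ge1$ bound the absolute values of $c$, of all $e(\mathbf d)$, and of their
conjugates. Then the solution set of $c_0+c_1x_1+\dots+c_nx_n>0$ is recognized
by a deterministic automaton with $O(E^4)$ states, computable in time
polynomial in $E$ and $|\Delta|^n$.
\end{lem}

\begin{proof}
For a word $\mathbf d_N\dots\mathbf d_0$, let
$P=\sum_ie(\mathbf d_i)\la^i$ and $R=\sum_ie(\mathbf d_i)\la^{-i}$.
The word must be accepted exactly when $R<c+P$. We always have
$|P'|,|R|\le2E$. Appending a letter $\mathbf d$ changes $(P,R)$ to
$(\la P+e,\la^{-1}R+e)$, where $e=e(\mathbf d)$.

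Once $|P|>3E$, this remains so, and the sign of $P$ stays fixed and decides
acceptance. Two absorbing states handle this case. Otherwise $P$ lies in the
box $B$, where
\[
W=\{t\in\Lambda:|t'|\le3E\},\qquad B=\{t\in W:|t|\le3E\},\qquad |B|=O(E^2).
\]
The state then consists of $P$ and the signs of $R-t$ for all $t\in W$. Since
$|R|\le2E$, these signs are determined by the position of $R$ relative to $B$,
so there are at most $2|B|+1$ possibilities for them. The state decides
acceptance, as $c+P\in W$. It also determines the next state: for $t\in W$,
the sign of $\la^{-1}R+e-t$ is that of $R-\la(t-e)$, and $\la(t-e)\in W$. All
transitions are computed by exact arithmetic in $\Lambda$, starting from
$P=R=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Multiplying by a fixed positive integer puts all coefficients of $S$ in
$\Lambda$, and using negations we make all inequalities strict. For an
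inequality of length $l$, Lemma~\ref{l:atom} applies with $E=2^{O(l)}$. The
product of these automata recognizes the set defined by $\Phi$, and has
$2^{O(\ell(S))}$ states and letters.

Negation just exchanges accepting and rejecting states. To remove an
existential block, erase its coordinates from all letters. A witness may need
a longer word, so declare initial all states reachable from the start by
letters that have become zero. Then apply the subset construction, at the cost
of one exponential. After the inner $r-1$ blocks are removed, it remains to
test whether some, or every, reachable state is accepting. The total time is
polynomial in $\exp_r(O(\ell(S)))$, with constants depending only on $\al$.
\end{proof}

\section{Quadratic irrationals: \PSPACE-hardness}

\subsection{The formula $\Run$}
Distinguish a letter $H\in A$. A \emph{rule} $f:A^3\to A$, a nonempty word
$x=x_0\dots x_{n-1}$ over $A$ and a \emph{width} $k\ge2$ determine the sequence
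\begin{equation}\label{e:w}
w_j=\begin{cases}
0&\text{if } j<0,\\
x_j&\text{if } 0\le j<n,\\
f(w_{j-k-1},w_{j-k},w_{j-k+1})&\text{if } j\ge n.
\end{cases}
\end{equation}
We call $w_{tk}\dots w_{tk+k-1}$ its \emph{row} $t$. Let $\tau(f,x,k)$ be the
least $j\ge n$ with $w_j=H$, or $\infty$ if there is none.

A formula $\Psi(p,q)$ is a \emph{$k$-shift} if it holds exactly for the pairs
$(\la^i,\la^{i+k})$, $i\in\Z$. An \emph{$\infty$-shift} is a formula that
never holds. The basic $k$-shift is
\[
\Psi_k(p,q)\;:=\;\Pow(p)\ \land\ q=\la^kp .
\]
It has eight inequalities, with coefficients of $O(k)$ bits.

Given $f$, $x$ and $\Psi$, put $\xi=\sum_{j=0}^{n-1}x_j\la^j$ and define
\begin{align*}
\Run[f,x,\Psi](u,v):=\exists X\ \Big[\,
&\Pow(u)\land\Pow(v)\land\la^nu\le v\\
&\land\ 0\le(X-\xi u)'\le m\la^{-n}u'\\
&\land\ \forall p,q\ \big(\Psi(p,q)\land\la^nu\le q\le v\to\Step\big)\Big],
\end{align*}
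\begin{align*}
\Step:=\exists y_1,\dots,y_4\bigvee_{a,b,c\in A}\Big[\,
&\Dig_a(X,\la^{-1}p,y_1)\land\Dig_b(X,p,y_2)\\
&\land\Dig_c(X,\la p,y_3)\land\Dig_{f(a,b,c)}(X,q,y_4)\land\chi_{abc}\Big].
\end{align*}
Here $\chi_{abc}$ is the inequality $q\ge v$ if $f(a,b,c)=H$, and $q<v$
otherwise.

\begin{prop}\label{p:run}
\textup{(a)} If $\Psi$ is a $k$-shift with $2\le k<\infty$, then
$\Run[f,x,\Psi]$ is a $\tau(f,x,k)$-shift.

\textup{(b)} If $\Psi=\Psi_k$, then $\Run$ has the prefix
$\exists^2\forall^4\exists^8$. If $\Psi$ has $b\ge2$ blocks, the first
existential, then $\Run$ has $b+1$ blocks, the first existential. In both
cases, at most $14$ quantified variables and $17m^3+17$ inequalities are added
to those of $\Psi$, and the new coefficients have $O(n)$ bits.
\end{prop}

\begin{proof}
(a) The formula is invariant under multiplying all variables by a power. So we
may assume that $u=1$ and $v=\la^N$ with $N\ge n$. Then $\Run$ asks for an $X$
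that satisfies $(*_n)$ for the sequence \eqref{e:w}, and has the following
property for $n\le j\le N$:
\begin{quote}
$X$ has some digits $a,b,c$ at $\la^{j-k-1},\la^{j-k},\la^{j-k+1}$, it has
digit $f(a,b,c)$ at $\la^j$, and $f(a,b,c)=H$ if and only if $j=N$.
\end{quote}
By Lemma~\ref{l:digit}(b), such an $X$ has digit $w_j$ at $\la^j$ for all
$j<n$. By Lemma~\ref{l:digit}(a) and induction, the same is true for all
$j\le N$. Hence $N=\tau(f,x,k)$. Conversely, if $N=\tau(f,x,k)$, take
$X=X_{N+1}$. It satisfies $(*_{N+1})$, so Lemma~\ref{l:digit}(b) gives $(*_n)$
and all the required digits.

(b) Rename the universal variable of $\Pow(u)$ and $\Pow(v)$ to $p$. The
formula $\Psi$ occurs once, negatively. If $\Psi=\Psi_k$, rename the
existential variable of $\lnot\Psi$ to $y_1$. In the other case, $p,q$ join the
first block of $\lnot\Psi$, and $y_1,\dots,y_4$ join the second. Finally,
$\Step$ has $17m^3$ inequalities, and there are $6+6+1+2+2=17$ more outside
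$\Psi$.
\end{proof}

\subsection{Turing machines}\label{ss:tm}
Consider a deterministic one-tape machine, which halts when no instruction
applies. Let $A$ contain its tape symbols, with $0$ as the blank, all pairs
(state, symbol), and $H$. A configuration is a word in which one such pair
marks the head. The \emph{rule of the machine} maps three adjacent cells
$a,b,c$ to the next content of the middle cell, and to $H$ if $b$ is a halting
pair. Its values on triples with two heads or with $H$ are irrelevant.

\begin{lem}\label{l:tm}
Let $f$ be this rule, and let $x$ be a configuration with $x_0=0$ and
$|x|\le k$. Suppose that in the computation from $x$ the head stays in the
cells $1,\dots,k-2$. Then the machine halts if and only if
$\tau(f,x,k)<\infty$.
\end{lem}

\begin{proof}
Row $0$ is $x$ followed by blanks. By induction, row $t$ is the configuration
at time $t$, up to the halting time. Indeed, at the two ends of a row,
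\eqref{e:w} takes one neighbor from an end of another row. That neighbor
carries no head, so it has no effect. Thus $H$ appears exactly when a halting
pair does.
\end{proof}

\subsection{Proof of Theorem~\ref{t:pspace}}
Fix a \PSPACE-complete language $L$, and a machine $M$ that uses polynomial
space on all inputs and halts exactly on $L$. Let $f$ be its rule. Given an
input $z$, we compute in polynomial time an initial configuration $x$, padded
with blanks, and a polynomially bounded $k$ as in Lemma~\ref{l:tm}. By
Proposition~\ref{p:run},
\[
z\in L\quad\Longleftrightarrow\quad\exists v\ \Run[f,x,\Psi_k](1,v).
\]
This is an $\exists^4\forall^4\exists^8$ sentence, computable in polynomial
time. It has at most $17m^3+25$ inequalities, a number independent of $z$ and
$\al$.

Only the numerical bound remains. Neary and Woods \cite{NW} constructed a
one-tape machine with $8$ states and $4$ symbols that simulates any given
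machine, with a polynomial time encoding of the input and polynomial overhead
in space. Replace $M$ by this machine simulating $M$. Then
$m=4+8\cdot4+1=37$, and $17m^3+25=861126<10^6$. \qed

\section{Quadratic irrationals: General lower bound}

\subsection{A counter}
Let $A$ contain five distinct letters $0,1,2,\#,H$. We use a binary counter in
which $2$ denotes a pending carry. For $b\in\{0,1,2\}$, put
\[
g(a,b,c)=(b\bmod2)+\begin{cases}1&\text{if }a\in\{2,\#\},\\
0&\text{otherwise,}\end{cases}
\qquad
g(a,\#,c)=\begin{cases}H&\text{if }a=2,\\ \#&\text{otherwise.}\end{cases}
\]
The other values of $g$ are arbitrary.

\begin{lem}\label{l:count}
For all $k\ge2$, we have $2^k\le\tau(g,\#,k)<\infty$.
\end{lem}

\begin{proof}
Row $0$ is $\#0\dots0$. Give a row $\#b_1\dots b_{k-1}$ the value
$\sum_ib_i2^{i-1}$. As long as no row has ended in $2$, the next row again has
this form, and its value is larger by one. The values are bounded, so there is
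a first row $t$ that ends in $2$. Its value is $t$, whence $t\ge2^{k-1}$. The
first $H$ occurs at the start of row $t+2$, so $\tau=(t+2)k\ge2^k$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:lower}}
Fix a standard universal machine $U$ with a single one-way infinite tape. For
each machine $M$ there is a word $\langle M\rangle$ such that $U$ halts on
$\langle M\rangle z$ if and only if $M$ halts on $z\in\{0,1\}^*$, and the
space grows by at most a factor depending on $M$. Choose $A$ large enough for
both $g$ and the rule $f$ of $U$. Note that $m$ and $\la$ do not depend on $r$.

Let $h=r-3\ge1$. By the space hierarchy theorem \cite[\S9.1]{Sip}, some
language $L\subseteq\{0,1\}^*$ is decidable in space $O(\exp_h(n))$ but not in
space $o(\exp_h(n))$. Let $M$ use space $O(\exp_h(n))$ and halt exactly on $L$.
For an input $z$ of length $n\ge1$, let $x$ be a blank followed by the initial
configuration of $U$ on $\langle M\rangle z$. Define
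\[
\Theta_0=\Psi_{2n},\qquad\Theta_{i+1}=\Run[g,\#,\Theta_i],\qquad
S_z=\exists v\ \Run[f,x,\Theta_h](1,v).
\]
By Proposition~\ref{p:run}(a) and Lemma~\ref{l:count}, $\Theta_h$ is a
$k$-shift with $\exp_h(2n)\le k<\infty$. For large $n$ this width is enough for
Lemma~\ref{l:tm}, so $S_z$ is true if and only if $z\in L$.

By Proposition~\ref{p:run}(b), $\Theta_i$ has $i+2$ blocks for $i\ge1$. So
$S_z$ has $r$ blocks, and at most $cr$ variables and inequalities for an
absolute constant $c$. It is computable from $z$ in polynomial time. Only the
coefficients in $\Theta_0$ and in the outermost $\Run$ depend on $z$, so
$\ell(S_z)\le C_0n+O_r(1)$, where $C_0$ depends only on $\al$. Put
$C=1/(4C_0)$. An algorithm using space $O(\exp_h(C\ell(S)))$ would decide $L$
in space $O(\exp_h(n/2))+n^{O(1)}=o(\exp_h(n))$, a contradiction. \qed

\section{Non-quadratic irrationals: Undecidability}\label{s:undec}

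Theorem~\ref{t:undec} is the case $\beta=\al^2$ of the following result, which
also strengthens \cite[Theorem~7.1]{HNP}.

\begin{thm}\label{t:two}
Let $\al,\beta$ be real numbers with $1,\al,\beta$ linearly independent over
$\Q$. Then the truth of $\exists^3\forall^7\exists^3$ sentences with
coefficients in $\Z+\Z\al+\Z\beta$ is undecidable.
\end{thm}

\noindent
We use the hypothesis through Kronecker's theorem \cite[Ch.~XXIII]{HW}: the
points $(\{\al Z\},\{\beta Z\})$, $Z\in\N$, are dense in the unit square. All
variables in this section are integers.

\subsection{Best approximations}
For an irrational $\gamma$ and $X,t\in\N$, let
\[
\rho_\gamma(X,t)\;:=\;\text{the unique $n\in\{0,\dots,t\}$ that minimizes
$\{\gamma(X-n)\}$.}
\]
Clearly $\rho_\gamma(X,t)=X$ for $t\ge X$, and hence $\rho_\gamma(X,t)\le X$
for all $t$. The relation $n=\rho_\gamma(X,t)$ is defined by the $\forall^3$
formula
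\begin{multline*}
\Near_\gamma(X,t,n)\;:=\;0\le n\le t\ \land\\
\forall s,i,j\ \lnot\big(0\le s\le t\ \land\
0\le\gamma(X-s)-i<\gamma(X-n)-j<1\big).
\end{multline*}

\begin{lem}\label{l:rho}
Let $X,B\in\N$.

\textup{(a)} There is $\varepsilon>0$ such that every $Z\in\N$ with
$\{\gamma(Z-X)\}<\varepsilon$ satisfies $\rho_\gamma(Z,t)=\rho_\gamma(X,t)$
for all $t\le B$.

\textup{(b)} There is $Z>B$ such that $\rho_\gamma(Z,t)=\rho_\gamma(X,t)$ for
all $t<Z$.
\end{lem}

\begin{proof}
(a) Take $\varepsilon=\min_{0\le n\le B}\big(1-\{\gamma(X-n)\}\big)$. For
$0\le n\le B$ we then have
$\{\gamma(Z-n)\}=\{\gamma(X-n)\}+\{\gamma(Z-X)\}$, so the minimizers agree.

(b) We may assume $B\ge X$. Take $\varepsilon$ as in (a), and decrease it so
that $\varepsilon\le\{\gamma j\}$ for $1\le j\le B$. Let $h$ be the least
positive integer with $\{\gamma h\}<\varepsilon$, and put $Z=X+h$. Then
$Z\ge h>B$, and (a) covers all $t\le X$. For $X<n<Z$, the minimality of $h$
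gives $\{\gamma(Z-n)\}\ge\varepsilon>\{\gamma(Z-X)\}$, so $n$ is never a
minimizer. Therefore
$\rho_\gamma(Z,t)=\rho_\gamma(Z,X)=X=\rho_\gamma(X,t)$ for $X\le t<Z$.
\end{proof}

\subsection{Coding finite sequences}
For $X,Y,d\in\N$, define $F=F_{X,Y,d}:\N\to\N$ by
\[
F(t)\;:=\;\rho_\beta\Big(\rho_\al\big(X,\rho_\al(Y,t)\big),\,d\Big).
\]
Note that $F(0)=0$, and that $F(t)=F(Y)$ for $t\ge Y$.

\begin{lem}\label{l:code}
Let $c_0,\dots,c_N\in\{0,\dots,d\}$ with $c_0=0$. There are $X,Y\in\N$ such
that the list $F(0),\dots,F(Y)$ is $c_0,\dots,c_N$, with each term written one
or more times in a row.
\end{lem}

\begin{proof}
For $N=0$ take $X=Y=0$. Suppose that $X,Y$ work for some sequence. We append a
term $c\le d$. By Kronecker's theorem, we can choose $X^*\in\N$ so that
$\{\al(X^*-X)\}$ and $\{\beta(X^*-c)\}$ are both as small as we like.
Lemma~\ref{l:rho}(a) then gives
\[
\rho_\al(X^*,s)=\rho_\al(X,s)\ \text{ for all } s\le Y,\qquad
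\rho_\beta(X^*,d)=\rho_\beta(c,d)=c.
\]
By Lemma~\ref{l:rho}(b), there is $Y^*>\max(X^*,Y)$ with
\[
\rho_\al(Y^*,t)=\rho_\al(Y,t)\le Y\ \text{ for all } t<Y^*.
\]
Hence $F^*=F_{X^*,Y^*,d}$ agrees with $F$ at all $t<Y^*$, while
$F^*(Y^*)=\rho_\beta(X^*,d)=c$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:two}}
By Minsky \cite[Ch.~14]{Min}, there is a deterministic two-counter machine for
which halting from a given configuration is undecidable. We may assume that it
has one halting state, and that it empties both counters before entering it.
Number the states $1,\dots,R-1$. Code the configuration with state $q$ and
counters $i,j$ by $R\,2^i3^j+q$. Let $c_{\rm in}$ and $c_{\rm fin}$ be the
codes of the given configuration and of the halting one.

Consider a move from state $q$ to state $\tilde q$ that acts on the exponent
of $p\in\{2,3\}$. On codes, an increment, a decrement and a successful zero
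test are, respectively,
\begin{gather*}
Rz+q\mapsto Rpz+\tilde q,\qquad Rpz+q\mapsto Rz+\tilde q,\\
R(pz+\nu)+q\mapsto R(pz+\nu)+\tilde q\qquad(0<\nu<p).
\end{gather*}
Let $\Move(c,e)$ be the $\exists^1$ formula saying that $c\mapsto e$ has one
of these finitely many forms for some $z$. If $c$ is a code, then $\Move(c,e)$
holds exactly when $e$ is the next code. Also, $\Move(0,e)$ never holds.

The formula
\[
\Val(t,a,b,c)\;:=\;\Near_\al(Y,t,a)\land\Near_\al(X,a,b)\land\Near_\beta(b,d,c)
\]
fails for $t<0$. For $t\ge0$ it holds for exactly one triple $(a,b,c)$, and
this triple has $c=F(t)$. Now consider the sentence
\begin{multline*}
\exists X,Y,d\ge0\ \ \forall t,a,b,c,\tilde a,\tilde b,e\ \
\Big[\Val(t,a,b,c)\land\Val(t+1,\tilde a,\tilde b,e)\ \to\\
(t=Y\to c=c_{\rm fin})\ \land\
\big(e=c\ \lor\ (c=0\land e=c_{\rm in})\ \lor\ \Move(c,e)\big)\Big].
\end{multline*}
The bracket is a disjunction of six $\exists^3$ formulas $\lnot\Near$ and one
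$\exists^1$ formula. So the sentence has the prefix
$\exists^3\forall^7\exists^3$.

Suppose that the sentence is true. Since $F(0)=0$, induction shows that each
$F(t)$ is $0$ or the code of a configuration reached from $c_{\rm in}$. As
$F(Y)=c_{\rm fin}\ne0$, the machine halts. Conversely, if the machine halts,
apply Lemma~\ref{l:code} to $0$ followed by the codes of the run, with $d$ the
largest code. The resulting $X,Y,d$ make the sentence true. \qed

\section{Final remarks and open problems}

\subsection{}
In the last sentence above, only the constant $c_{\rm in}$ varies. Thus a
single $\exists^3\forall^7\exists^3$ formula with one free variable defines an
undecidable set. In particular, the number of inequalities in
Theorem~\ref{t:undec} can be fixed as well.

\subsection{}
Our reductions say nothing about two blocks. We do not know whether
$\exists^*\forall^*$ sentences are decidable for non-quadratic $\al$. For
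quadratic $\al$, they are conjectured to be \textsf{NP}-hard already for a
fixed number of variables and inequalities \cite[Conjecture~8.2]{HNP}.

\end{document}
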